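# A short proof of non-proportional wall crossing for K-stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhou proved that, under a lower bound on the volume, the K-semistability and K-polystability of log Fano pairs $(X,\sum x_jD_j)$ are constant on the cells of a finite semi-algebraic decomposition of the space of coefficients. We give a short proof. At rational coefficients, the stability threshold of an unstable pair, if bounded away from zero, is the value of one of finitely many rational functions. Continuity then produces the chambers and handles real coefficients. As a by-product, the truncated threshold is a piecewise rational function of the coefficients.

## 1. Introduction

We work over $\mathbb C$ and fix integers $d,k\ge1$. A *couple* $(X,D)$ is a normal projective variety $X$ of dimension $d$ with a tuple $D=(D_1,\dots,D_k)$ of effective Weil divisors, possibly zero. For $x\in\mathbb R^k$ put
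$$D(x)=\sum_j x_jD_j,\qquad L(x)=L_X(x)=-K_X-D(x).$$
Neither $K_X$ nor the $D_j$ need be $\mathbb Q$-Cartier. The volume of an $\mathbb R$-divisor $L$ is $\limsup_m d!\,h^0(\lfloor mL\rfloor)/m^d$.

**Theorem 1** (Liu–Zhou [LZ1, Theorem 1.1]). *Let $P\subset[0,1]^k$ be a rational polytope and let $\epsilon_0>0$. There is a partition of $P$ into finitely many semi-algebraic sets $\Omega_i$, each homeomorphic to some $(0,1)^r$ with $r\ge0$, with the following property.*

*Let $(X,D)$ be a couple with $\operatorname{vol}(L(x))\ge\epsilon_0$ for all $x\in P$. If $(X,D(x))$ is a K-semistable (resp. K-polystable) log Fano pair for one $x\in\Omega_i$, then it is so for every $x\in\Omega_i$.*

In [LZ1] this is stated for a log bounded set of such couples. We do not need that hypothesis.

### Previous proofs

When the $D_j$ are proportional to $-K_X$, wall crossing is due to Ascher–DeVleming–Liu [ADL] and Zhou [Zh1, Zh2]. The proof of the general case in [LZ1, §§3–9] has four main parts:

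1. constructibility of the $\mathbb R$-Cartier and log Fano domains in families, using Picard functors and the relative minimal model program;
2. finiteness of the K-semistable domains, using bounded complements and invariance of log plurigenera;
3. semi-algebraicity of each domain, using CM line bundles, Deligne pairings and Hilbert–Mumford weights;
4. optimal destabilization and K-polystable degeneration for real coefficients, developed in the companion paper [LZ2].

Zhou [Zh3] later replaced the volume bound by a boundedness hypothesis on K-semistable degenerations. His argument builds on parts 1 and 2. I know of no other proof.

### What is new

The proof below uses none of these four parts, and no result of [LZ1], [LZ2] or [Zh3]. Besides standard birational geometry, it quotes two deep theorems, both of which the original proof also uses: Birkar's boundedness theorem, and optimal destabilization for *rational* coefficients.

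The proof gives a more precise statement. Suppose $L(x)$ is $\mathbb R$-Cartier, nef and big. For a prime divisor $E$ on a resolution $\mu\colon W\to X$, let $A_x(E)$ be its log discrepancy with respect to $(X,D(x))$, and put
$$S_x(E)=\frac1{L(x)^d}\int_0^\infty\operatorname{vol}(\mu^*L(x)-tE)\,dt,\qquad \delta(x)=\inf_E\frac{A_x(E)}{S_x(E)}.$$
We extend $A_x$ and $S_x$ homogeneously to the valuations $c\cdot\operatorname{ord}_E$. If $\delta(x)>0$, the pair is klt. As in [LZ1], *K-semistable* means $\delta(x)\ge1$.

Fix a rational number $0<\epsilon<1$. For $x\in\mathbb R^k_{\ge0}$, call $(X,D,x)$ **admissible** if

* **(a)** $-K_X-\epsilon\sum_jD_j$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor;
* **(b)** $L(x)$ is $\mathbb R$-Cartier and nef, $L(x)^d>\epsilon$, and $\delta(x)>\epsilon$.

Throughout, the *sign* of a real number is $+$, $0$ or $-$.

**Theorem 2.** *There is a finite set $\mathcal F\subset\mathbb Q[x_1,\dots,x_k]$, depending only on $d,k,\epsilon$, with the following property. Let $\Omega\subset\mathbb R^k_{\ge0}$ be a connected set on which each member of $\mathcal F$ has constant sign. Suppose $(X,D,x)$ is admissible for some $x\in\Omega$. Then:*

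1. *$(X,D,y)$ is admissible for all $y\in\Omega$. On $\Omega$, the function $\min\{1,\delta\}$ is given by a single rational function, and it is either identically $1$ or everywhere less than $1$.*
2. *If $L(x)$ is ample, so is $L(y)$ for all $y\in\Omega$.*
3. *If $(X,D(x))$ is a K-polystable log Fano pair, so is $(X,D(y))$ for all $y\in\Omega$.*

The key step is Proposition 7. After an optimal degeneration, $\delta$ is computed by a one-parameter subgroup. Since $A$ and $S$ are additive on a monoid of such subgroups, it is also computed by a generator of that monoid, and only finitely many generators occur. Thus $\delta$ is a ratio of intersection numbers on varieties of bounded degree.

We do not reprove the other results of [LZ1], such as the finiteness of K-semistable domains without a volume bound. Nor do we address the conjecture that the volume bound can be dropped from Theorem 1.

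## 2. Preliminaries

### Quoted results

**Boundedness** [Bir, Theorem 1.1]. Fix $\epsilon_1>0$. The projective varieties $X$ of dimension $d$ that admit an $\mathbb R$-boundary $\Delta$ with $(X,\Delta)$ $\epsilon_1$-lc and $-K_X-\Delta$ nef and big form a bounded family.

For an action $\xi$ of $\mathbb G_m$ on a variety, define a valuation by $v_\xi(f)=\operatorname{ord}_{t=0}f(\xi(t)z)$, where $z$ is a general point.

**Optimal destabilization** [LXZ, Theorem 1.2], building on [BLZ]. Let $(X,\Delta)$ be a log Fano pair with rational coefficients and $\delta(X,\Delta)\le1$. It has a special test configuration whose central fibre $(Y,\Delta_Y)$ satisfies
$$\delta(X,\Delta)=\delta(Y,\Delta_Y)=A_{Y,\Delta_Y}(v_\lambda)/S_{Y,\Delta_Y}(v_\lambda).$$
Here $\lambda$ is the induced nontrivial $\mathbb G_m$-action on $Y$, or its inverse, according to sign convention.

**Small $\mathbb Q$-factorializations** [BCHM, Corollary 1.4.3]. If $(X,\Delta)$ is a quasi-projective klt pair, there is a small projective birational morphism $f\colon X'\to X$ with $X'$ $\mathbb Q$-factorial. An $\mathbb R$-divisor $M$ on $X'$ that has degree zero on all $f$-contracted curves *descends*: $f_*M$ is $\mathbb R$-Cartier and $M=f^*f_*M$. This follows by linearity from the relative base point free theorem [KM, Theorem 3.24].

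**Cone theorem** [Fjn, Theorem 1.1]. If $(X,\Delta)$ is a log Fano pair of dimension $d$, with real coefficients, then $\overline{NE}(X)$ is generated by finitely many curves $C$ with $-(K_X+\Delta)\cdot C\le2d$.

We also use two inequalities for nef $\mathbb R$-divisors $L,M$ [Laz, §§1.6, 2.2]. The sequence $L^i\cdot M^{d-i}$ is log-concave, and Siu's inequality gives $\operatorname{vol}(L-M)\ge L^d-d\,L^{d-1}\cdot M$.

### Test configurations

Let $(X,D(x))$ be log Fano. Let $\mathcal X\to\mathbb A^1$ be a normal test configuration of $X$, with central fibre $Y$, and let $\mathcal D_j$ be the closure of $D_j\times\mathbb G_m$. It is *special for $x$* if
$$\mathcal L(x)=-K_{\mathcal X}-\mathcal D(x)$$
is $\mathbb R$-Cartier and relatively ample, and $(\mathcal X,Y+\mathcal D(x))$ is plt.

If $Y$ is normal, we can restrict to $Y$ any Weil divisor that does not contain it, because $\mathcal X$ is smooth along the smooth locus of $Y$. Put $B_j=\mathcal D_j|_Y$. By adjunction and its inversion, the plt condition says that $Y$ is normal and $(Y,B(x))$ is klt.

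As in [LZ1], a K-semistable log Fano pair is *K-polystable* if every special test configuration with K-semistable central fibre is of product type, that is, induced by a $\mathbb G_m$-action on the pair.

We will use the following observation.

> **(★)** If $\mathcal X$ is special for $x$ and $(X,D)$ satisfies (a), then $(Y,B)$ satisfies (a), and $L_Y(x)^d=L_X(x)^d$.

Indeed, write $K_X+\epsilon\sum D_j+\Gamma\sim_{\mathbb Q}0$ with $\Gamma\ge0$, and let $\Gamma_{\mathcal X}$ be the closure of $\Gamma\times\mathbb G_m$. Then
$$K_{\mathcal X}+\epsilon\sum\mathcal D_j+\Gamma_{\mathcal X}\sim_{\mathbb Q}0. \tag{1}$$
This holds away from $Y$, hence everywhere because $Y$ is prime and principal. Restricting to $Y$ gives (a). The volumes agree by flatness.

### Continuity of the threshold

Suppose $L(x)$ is nef and big, $G\ge0$ is $\mathbb R$-Cartier, and $L(x)-G$ is pseudo-effective. Then
$$\operatorname{ord}_EG\le(d+1)S_x(E). \tag{2}$$
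To see this, assume $g=\operatorname{ord}_EG>0$. For $0\le t\le g$, the divisor $\mu^*L(x)-tE$ is $(1-t/g)\mu^*L(x)$ plus a pseudo-effective divisor. Its volume is therefore at least $(1-t/g)^dL(x)^d$, and integrating gives (2).

The next argument is that of [Zha] and [LZ2, Proposition 2.10].

**Lemma 3.** *Suppose $X$ has a small $\mathbb Q$-factorialization. Then $\varphi=\min\{1,\max\{\epsilon,\delta\}\}$ is continuous on the set of $x\in\mathbb R^k_{\ge0}$ where $L(x)$ is $\mathbb R$-Cartier, nef and big.*

*Proof.* We may assume $X$ is $\mathbb Q$-factorial. Fix $x$ in this set and choose $c>0$ with $cL(x)-\sum D_j$ big. For a nearby point $y$ of the set, put $\eta=c\max_j|y_j-x_j|<1$. By (2),
$$|A_y(E)-A_x(E)|\le(d+1)\eta\,S_x(E).$$
Both $L(y)-(1-\eta)L(x)$ and $(1+\eta)L(x)-L(y)$ are pseudo-effective. Monotonicity and homogeneity of the volume give
$$\frac{(1-\eta)^{d+1}}{(1+\eta)^d}\le\frac{S_y(E)}{S_x(E)}\le\frac{(1+\eta)^{d+1}}{(1-\eta)^d}.$$
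Hence $A_y/S_y=(1+O(\eta))\,(A_x/S_x+O(\eta))$, uniformly in $E$. Take the infimum and truncate. ∎

## 3. Bounded degrees and intersection numbers

**Lemma 4.** *Fix $N,e,k$. There is a finite set of polynomials in $\mathbb Q[x_1,\dots,x_k]$ with the following property. Let $X\subset\mathbb P^N$ be a normal projective variety of any dimension, $D_1,\dots,D_k$ effective Weil divisors on $X$, and $Z\subset X$ a closed subvariety, all of degree at most $e$. Then some polynomial $p$ in the set satisfies*
$$L(x)^{\dim Z}\cdot Z=p(x)$$
*for every $x\in\mathbb R^k$ such that $L(x)$ is $\mathbb R$-Cartier.*

*Proof.* We may split the $D_j$ into prime components, since only finitely many linear substitutions of the variables arise. The tuples $(X,D,Z)$ are then closed points of a finite type union of products of Hilbert schemes.

Let $T$ be an irreducible component of the closure of a set of such tuples. By Noetherian induction, it suffices to find one polynomial that works for the tuples in a dense open subset of $T$. The geometric generic fibre over $T$ is a tuple of the same kind, which we denote by $(X,D,Z)$.

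Choose a projective resolution $g\colon W\to X$, with exceptional prime divisors $E_1,\dots,E_m$. Choose a subvariety $Z'\subset W$ that is generically finite onto $Z$, say of degree $b$.

By the negativity lemma [KM, Lemma 3.39], no nonzero combination of the $E_i$ is numerically trivial over $X$. So there are $g$-contracted curves $C_1,\dots,C_m$ with $\det(E_i\cdot C_l)\ne0$. There are therefore unique affine functions $a_i$, with rational coefficients, such that
$$M(x)=-K_W-g_*^{-1}D(x)+\sum_i a_i(x)E_i$$
has degree zero on every $C_l$. Put $p(x)=b^{-1}M(x)^{\dim Z}\cdot Z'$.

After shrinking $T$ and making a finite base change, these data spread out over $T$, with the same properties and intersection numbers on every fibre. Suppose $L_{X_t}(x)$ is $\mathbb R$-Cartier. Then $g_t^*L_{X_t}(x)-M_t(x)$ is a combination of the $E_{i,t}$ that has degree zero on every $C_{l,t}$, so it vanishes. The projection formula finishes the proof. ∎

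From now on, all constants and finite lists depend only on $d,k,\epsilon$. The next lemma is a form of Jiang's boundedness theorem [Jia]. We include a proof along the lines of [LLX, Theorem 6.13 and Corollary 6.14].

**Lemma 5.** *There are a rational number $\epsilon_1>0$ and an integer $e$ such that, for every admissible $(X,D,x)$:*

1. *$A_x(E)\ge\epsilon_1$ for every prime divisor $E$ over $X$;*
2. *$X$ has a very ample divisor $H$ for which $H^d$, $h^0(H)$, $D_j\cdot H^{d-1}$ and $L(x)\cdot H^{d-1}$ are all at most $e$.*

*Proof.* Write $L=L(x)$. Suppose $a=A_x(E)\le1$, and put $m=\lceil1/a\rceil$. At a general point of $E$ on a resolution, choose coordinates whose first member defines $E$. Let $v$ be the monomial valuation with weights $(m,1,\dots,1)$. Then
$$A_x(v)=ma+d-1\le d+1.$$
Counting monomials, the condition $v(s)\ge nt$ imposes at most $(nt)^d/(d!\,m)+O(n^{d-1})$ linear conditions on sections $s$ of $nL$. Hence, with $\tau=(mL^d)^{1/d}$,
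$$S_x(v)\ge\frac1{L^d}\int_0^\tau\Big(L^d-\frac{t^d}m\Big)dt=\frac{d}{d+1}\,\tau\ge\frac12\Big(\frac\epsilon a\Big)^{1/d}.$$
Since $A_x(v)>\epsilon S_x(v)$, we get $a\ge\epsilon_1:=\epsilon^{d+1}/(2d+2)^d$.

Birkar's theorem now gives a very ample $H$ with $H^d$ bounded, and $h^0(H)\le H^d+d$. Adjunction on a general curve section gives $-K_X\cdot H^{d-1}\le(d-1)H^d+2$. This bounds $L\cdot H^{d-1}$ and, by (a), each $D_j\cdot H^{d-1}$. ∎

Apply Lemma 4 with $Z=X$. We obtain a finite set $\mathcal V$ of *volume polynomials*: for each admissible $(X,D,x)$, some $V\in\mathcal V$ satisfies $L(y)^d=V(y)$ whenever $L(y)$ is $\mathbb R$-Cartier.

**Lemma 6.** *There is a finite set $\mathcal H$ of affine functions with rational coefficients with the following property. Let $(X,D,x)$ be admissible, and suppose each member of $\mathcal H$ has the same sign at $y$ as at $x$. Then $L(y)$ is $\mathbb R$-Cartier, and*
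$$\operatorname{sign}(L(y)\cdot\gamma)=\operatorname{sign}(L(x)\cdot\gamma)\quad\text{for all }\gamma\in\overline{NE}(X).$$
*In particular $L(y)$ is nef, and it is ample if $L(x)$ is.*

*Proof.* First suppose $X$ is $\mathbb Q$-factorial. Write $L=L(x)$ and take $H$ from Lemma 5. Log-concavity gives $L^{d-1}\cdot H\le e^d$. By Siu's inequality, $L-\eta H$ is big for $\eta=\epsilon/(de^d)$. Choose an effective $\mathbb R$-divisor $G\equiv L-\eta H$.

Put $\theta=\epsilon/(d+1)$. By (2), for every $E$,
$$\theta\operatorname{ord}_EG\le\epsilon S_x(E)<A_x(E).$$
So $(X,D(x)+\theta G)$ is klt, and its anti-log-canonical class $(1-\theta)L+\theta\eta H$ is ample. By the cone theorem, $\overline{NE}(X)$ is generated by finitely many curves $C$ with $H\cdot C\le2d/(\theta\eta)$.

By Lemma 4, the affine functions $y\mapsto L(y)\cdot C$ belong to a finite set $\mathcal H$. They are nonnegative at $x$, so equality of signs passes from the generators $C$ to all of $\overline{NE}(X)$.

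In general, apply this to a small $\mathbb Q$-factorialization $f\colon X'\to X$, which is again admissible at $x$. The divisor $L_{X'}(y)$ has degree zero on the $f$-contracted curves, because $L_{X'}(x)$ does. So it descends. Finally, the polyhedral cone $\overline{NE}(X')$ maps onto $\overline{NE}(X)$. ∎

## 4. The threshold at rational points

**Proposition 7.** *There is a finite set $\mathcal R$ of pairs of polynomials in $\mathbb Q[x_1,\dots,x_k]$ with the following property. If $(X,D,x)$ is admissible, $x$ is rational and $\delta(x)<1$, then some $(p,q)\in\mathcal R$ satisfies*
$$q(x)\ge1,\qquad \delta(x)=p(x)/q(x).$$

The weight formulas in the proof are standard; compare [Fuj] and [BHLLX]. We derive them to fix the signs.

*Proof.* Write $L,A,S,\delta$ for $L(x),A_x,S_x,\delta(x)$.

**Step 1: reduction to a $\mathbb G_m$-action.** By the base point free theorem, $L$ is semiample. Passing to its ample model preserves (a), $L^d$ and $\delta$, so we may assume $L$ is ample.

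Now replace $(X,D)$ by the central fibre of an optimal destabilization. This does not change $\delta$, and by (★) it preserves admissibility. We may thus assume that
$$\delta=A(v_\lambda)/S(v_\lambda)$$
for a nontrivial $\mathbb G_m$-action $\lambda$ on $X$ that preserves every $D_j$.

**Step 2: finitely many monoids.** Embed $X\subset\mathbb P^N$ by the complete linear system $|H|$ of Lemma 5, so that $N<e$. Kawamata–Viehweg vanishing gives $H^1(X,\mathcal O_X)=0$. Hence $\lambda$ preserves the class of $H$ and extends to $\mathbb P^N$.

For general $z\in X$, the point $o=\lim_{t\to0}\lambda(t)z\in X$ lies in the lowest weight space. So we can choose coordinates in which
$$o=[1:0:\dots:0],\qquad\lambda(t)=\operatorname{diag}(1,t^{\lambda_1},\dots,t^{\lambda_N}),\qquad\lambda_i\ge0.$$

Let $\Lambda\subset\mathbb Z^N$ be the lattice of those $\xi$ for which $\xi(t)=\operatorname{diag}(1,t^{\xi_1},\dots,t^{\xi_N})$ preserves $X$ and every $D_j$. A cycle is preserved by $\xi$ exactly when all monomials occurring in its Chow form have the same $\xi$-weight. So $\Lambda$ is determined by the sets of monomials occurring in the Chow forms of $X,D_1,\dots,D_k$. As the degrees are bounded, only finitely many lattices $\Lambda$ occur.

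For each of them, Gordan's lemma lets us fix a finite set of nonzero generators of the monoid $\Lambda^+=\Lambda\cap\mathbb Z_{\ge0}^N$. Note that $\lambda\in\Lambda^+$.

**Step 3: a generator computes $\delta$.** Let $\mathbb T$ be the diagonal torus with cocharacter lattice $\Lambda$. Choose $r$ such that $rL$ is a very ample Cartier divisor. The torus acts on the sections of $mrL$, viewed as rational pluri-anticanonical forms. Choose a $\mathbb T$-eigensection $s\in H^0(rL)$ with $s(o)\ne0$. For each $m$, choose a $\mathbb T$-eigenbasis
$$f_1s^m,\dots,f_{n_m}s^m$$
of $H^0(mrL)$, where $f_i\in\mathbb C(X)$.

Let $0\ne\xi\in\Lambda^+$. It acts nontrivially on $X$, since $X$ spans $\mathbb P^N$. Because all $\xi_i\ge0$, the valuation $v_\xi$ is nonnegative on $\mathcal O_{X,o}$. So $s$ generates $rL$ at the centre of $v_\xi$. We claim that
$$\xi(t)^*s=t^{-rA(v_\xi)}s,\qquad S(v_\xi)=\lim_{m\to\infty}\frac1{mr\,n_m}\sum_i v_\xi(f_i). \tag{3}$$

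For the first formula, write $\mathbb C(X)=K(u)$, where $K$ is the field of $\xi$-invariants and $u$ is an eigenfunction of least positive weight $c$. Then $v_\xi=c\cdot\operatorname{ord}_u$. The eigenform $s^{-1}$ can be written as
$$s^{-1}=h\,u^b\,(\omega\wedge du/u)^{\otimes r},$$
with $h\in K$ and $\omega$ a top form of $K$. It generates $r(K_X+D(x))$ at the centre of $v_\xi$, so $A(\operatorname{ord}_u)=b/r$. Its weight is therefore $cb=rA(v_\xi)$.

The second formula is the usual description of $S$ by compatible bases [BJ, §3]. It applies because $v_\xi(\sum c_if_i)=\min\{v_\xi(f_i):c_i\ne0\}$.

Since $v_\xi(f_i)$ is the $\xi$-weight of $f_i$, formula (3) shows that
$$\xi\longmapsto A(v_\xi)-\delta\,S(v_\xi)$$
is additive on $\Lambda^+\setminus\{0\}$. It is nonnegative and vanishes at $\lambda$. Hence it vanishes at one of the chosen generators $\xi$.

Fix this $\xi$, which belongs to a finite list. Write $A=A(v_\xi)$ and $S=S(v_\xi)$, so that $\delta=A/S$. Since $c\ge1$ and $\delta<1$, Lemma 5 gives $S>A\ge\epsilon_1$.

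**Step 4: intersection numbers.** Glue $X\times\mathbb A^1\ni(z',t)$ to $X\times(\mathbb P^1\setminus\{0\})\ni(z,t)$ by $z=\xi(t)z'$. This gives a bundle $\pi\colon\bar X\to\mathbb P^1$. The divisors $D_j$ glue to divisors $\bar D_j$, and the fixed point $o$ gives a section $C$. Let $F$ be the fibre over $\infty$, and consider the $\mathbb Q$-Cartier divisor
$$\bar L=-K_{\bar X/\mathbb P^1}-\bar D(x)=-K_{\bar X}-2F-\bar D(x).$$

An eigensection $\sigma$ of weight $w$, taken to be constant in the second chart, equals $t^w\sigma$ in the first. So (3) gives
$$\bar L\cdot C=-A,\qquad\pi_*\mathcal O(mr\bar L)=\bigoplus_i\mathcal O_{\mathbb P^1}\big(v_\xi(f_i)-mrA\big).$$
The higher direct images vanish for large $m$. Comparing leading terms in $\chi(\bar X,mr\bar L)$ and using (3), we get $\bar L^{d+1}=(d+1)L^d(S-A)$. Thus
$$\begin{aligned}(d+1)L^d\,A&=-(d+1)L^d\,(\bar L\cdot C),\\ (d+1)L^d\,S&=\bar L^{d+1}-(d+1)L^d\,(\bar L\cdot C).\end{aligned} \tag{4}$$

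The same gluing applied to $\mathbb P^N$ gives a projective bundle $\mathbb P_\xi\supset\bar X$, which depends only on $N$ and $\xi$. Fix a projective embedding of it. Then $\bar X,\bar D_j,C,F$ are the strict transforms of
$$X\times\mathbb P^1,\quad D_j\times\mathbb P^1,\quad\{o\}\times\mathbb P^1,\quad X\times\{\infty\}$$
under one of finitely many birational maps $\mathbb P^N\times\mathbb P^1\dashrightarrow\mathbb P_\xi$. By Bézout's theorem, their degrees are bounded.

Apply Lemma 4 to $\bar X$ and the $k+1$ divisors $\bar D_1,\dots,\bar D_k,F$, with $Z=C$ and with $Z=\bar X$. Recall also that $L^d=V(x)$ for some $V\in\mathcal V$. It follows that the two numbers in (4) are the values at $x$ of polynomials from a finite list. Their ratio is $\delta$, and the second is at least $\epsilon\epsilon_1$. Dividing both polynomials by $\epsilon\epsilon_1$ gives $(p,q)$. ∎

## 5. Proofs of the theorems

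### Proof of Theorem 2

Add the pairs $(1,1)$ and $(\epsilon,1)$ to $\mathcal R$, and add the coordinate functions to $\mathcal H$. Let $\mathcal F$ consist of:

* the members of $\mathcal H$;
* the polynomials $V-\epsilon$, for $V\in\mathcal V$;
* the polynomials $q$ and $pq'-p'q$, for $(p,q),(p',q')\in\mathcal R$.

Let $\Omega$ and $(X,D,x)$ be as in the theorem. Let $\Pi$ be the set of points at which each member of $\mathcal H$ has the same sign as at $x$. It is an open convex subset of a rational affine subspace, and $\Omega\subset\Pi\subset\mathbb R_{\ge0}^k$.

**Part 2.** By Lemma 6, for every $y\in\Pi$ the divisor $L(y)$ is $\mathbb R$-Cartier and nef, and it is ample if $L(x)$ is.

**Part 1.** Let $V$ be the volume polynomial of $(X,D)$, and put
$$U=\{y\in\Pi:V(y)>\epsilon\}.$$
Then $\Omega\subset U$, and the rational points of $U$ are dense in $U$. (The set $\Omega$ itself need not contain any.) By Lemma 3, $\varphi=\min\{1,\max\{\epsilon,\delta\}\}$ is continuous on $U$.

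For $(p,q)\in\mathcal R$, consider the closed subset
$$U_{p,q}=\{y\in U:\ q(y)\ge1,\ \ \varphi(y)\,q(y)=p(y)\}$$
of $U$. At a rational point $y\in U$, either $\varphi(y)\in\{\epsilon,1\}$, or $(X,D,y)$ is admissible and Proposition 7 applies. So these finitely many closed sets contain all rational points of $U$. Hence they cover $U$.

Now consider the functions $p/q$ on $\Omega$, for those $(p,q)\in\mathcal R$ with $q>0$ on $\Omega$. At each point of $\Omega$, the function $\varphi$ equals one of them. By the choice of $\mathcal F$, any two of them agree either everywhere or nowhere on $\Omega$. The distinct sets $\{y\in\Omega:\varphi(y)=p(y)/q(y)\}$ therefore partition $\Omega$ into finitely many closed subsets. Since $\Omega$ is connected, $\varphi=p/q$ on all of $\Omega$ for a single pair $(p,q)$.

The constants $\epsilon$ and $1$ are among these functions. Since $\varphi(x)>\epsilon$, we have $\varphi>\epsilon$ throughout $\Omega$. This proves admissibility, and it shows that $\varphi=\min\{1,\delta\}$ on $\Omega$. Likewise, $\varphi$ equals $1$ either everywhere or nowhere on $\Omega$.

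**Part 3.** By parts 1 and 2, being a K-semistable log Fano pair is constant on $\Omega$. The support of $D(y)$ is also constant on $\Omega$. Since $\mathbb G_m$ is connected, whether a test configuration is of product type does not depend on $y\in\Omega$. By symmetry in $x$ and $y$, it suffices to prove the following.

> If $\mathcal X$ is special for $x$ with K-semistable central fibre $(Y,B(x))$, then for every $y\in\Omega$ it is special for $y$ with K-semistable central fibre.

By (★), $(Y,B,x)$ is admissible. By parts 1 and 2, $(Y,B(y))$ is a K-semistable log Fano pair for every $y\in\Omega$. It remains to show that $\mathcal L(y)$ is $\mathbb R$-Cartier and relatively ample. We prove this for all $y\in\Pi$.

Following an idea in [LZ1, Proposition 7.3], take a small $\mathbb Q$-factorialization $f\colon\mathcal X'\to\mathcal X$, and denote strict transforms by primes. The fibre $Y'=f^*Y$ is a prime divisor, and $(\mathcal X',Y'+\mathcal D'(x))$ is plt. So $Y'$ is normal. Put $B'_j=\mathcal D'_j|_{Y'}$.

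By adjunction, $(Y',B'(x))\to(Y,B(x))$ is crepant birational, which gives (b) for $Y'$. Relation (1) passes to $\mathcal X'$ because $f$ is small, and restricting it gives (a) for $Y'$. Hence $(Y',B',x)$ is admissible.

Let $C$ be a curve contracted by $f$.

* If $C\subset Y'$, then $L_{Y'}(x)\cdot C=0$. Lemma 6, applied to $Y'$, gives $\mathcal L'(y)\cdot C=L_{Y'}(y)\cdot C=0$.
* Otherwise $C$ lies over $\mathcal X\setminus Y=X\times\mathbb G_m$. There $\mathcal L(y)$ is $\mathbb R$-Cartier and $\mathcal L'(y)$ is its pullback, so again $\mathcal L'(y)\cdot C=0$.

Thus $\mathcal L'(y)$ descends, and $\mathcal L(y)$ is $\mathbb R$-Cartier. Its restrictions to the fibres are $L_X(y)$ and $L_Y(y)$, which are ample by Lemma 6. So $\mathcal L(y)$ is relatively ample for rational $y\in\Pi$. Every point of $\Pi$ is a convex combination of rational points of $\Pi$, so the same holds for all $y\in\Pi$. ∎

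### Proof of Theorem 1

If the coordinate $x_j$ vanishes identically on $P$, replace $D_j$ by $0$. Choose a rational point $c$ in the relative interior of $P$. Then $c_j>0$ for every other index $j$. Choose a positive rational number $\epsilon$ smaller than $1$, than $\epsilon_0$, and than all these $c_j$.

Let $(X,D)$ satisfy the volume hypothesis. Since $\operatorname{vol}(L(c))>0$, the divisor $L(c)$ is $\mathbb Q$-linearly equivalent to an effective one, so (a) holds. Therefore $(X,D,x)$ is admissible whenever $x\in P$ and $(X,D(x))$ is a K-semistable log Fano pair.

Partition $P$ according to the signs of the members of $\mathcal F$. Each piece is semi-algebraic, so it is a finite disjoint union of semi-algebraic sets homeomorphic to open cubes $(0,1)^r$ [BCR, Theorem 2.3.6]. These cells are connected, and Theorem 2 applies to each of them. ∎

For $k=1$, the walls can be taken among the real roots of the nonzero members of $\mathcal F$. They are therefore algebraic numbers, as in [LZ1, Corollary 1.5].
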